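\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
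\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Deforming singular fibres]{Deforming singular fibres of Landau--Ginzburg threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study deformations of a smooth projective $3$-fold fibred over $\PP^1$ by anticanonical K3 surfaces, such as a compactified Landau--Ginzburg model of a Fano $3$-fold.
We prove that, after a general deformation, every isolated critical point is nondegenerate and is the only critical point on its fibre.
The remaining singular fibres have log canonical threshold $1$, $2/3$ or $1/m$, and we describe restrictions on their monodromy.
As a consequence, a fibration with semi-log canonical fibres deforms to a Lefschetz fibration if and only if its fibres are irreducible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

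All varieties are defined over $\C$, and sheaves are taken in the analytic topology.

An {\it anticanonical K3 fibration} is a morphism $f\colon Z\to\PP^1$ from a smooth projective $3$-fold such that the general fibre is a K3 surface and $\omega_Z\simeq f^*\cO(-1)$.
It is a {\it Lefschetz fibration} if each singular fibre has exactly one singular point and this point is a node.

These fibrations appear as compactified Landau--Ginzburg models of Fano $3$-folds (\cite{KKP}, \cite{DHKOP}). They also compactify asymptotically cylindrical Calabi--Yau $3$-folds (\cite{CHNP}).
Their deformations are unobstructed (\cite{Iacono}, \cite{KKP}), so it makes sense to ask for the singular fibres of a general deformation.

Under mirror symmetry, nondegenerate critical points correspond to the semisimple part of quantum cohomology, which is the subject of the conjectures of Dubrovin \cite{Dubrovin} and Bayer--Manin \cite{BM}.
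The Lefschetz condition is also a hypothesis in Liang's construction of complete Calabi--Yau metrics (\cite{Liang}).
This leads to the following problem.

\begin{prob}\label{problem}
Can every anticanonical K3 fibration be deformed to one whose isolated critical points are all nondegenerate?
\end{prob}

Locally one can always Morsify a function by adding a linear term.
Globally we have $h^0(Z,-K_Z)=2$, so the pencil cannot move unless $Z$ does.

The answer is known for explicit families.
If $Z$ is the blow-up of a Fano $3$-fold with very ample anticanonical divisor along the base curve of an anticanonical pencil, it is the classical existence of Lefschetz pencils.
Przyjalkowski \cite{Prz} studied the nodal fibres of the standard mirrors of Fano $3$-folds of Picard rank one by direct computation.
We know of no earlier result for arbitrary $f$.

Our main result answers Problem \ref{problem} affirmatively.
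Here a {\it general deformation} is one outside a nowhere dense analytic subset of the Kuranishi space (Definition \ref{general}).

\begin{thm}\label{main}
Let $f\colon Z\to\PP^1$ be a general deformation of an anticanonical K3 fibration.

Then every isolated critical point of $f$ is nondegenerate, and it is the only critical point on its fibre.
\end{thm}

We assume nothing about the singular fibres of the original fibration. They may be reducible, non-reduced or not log canonical.

Non-isolated critical points cannot always be removed (Section \ref{examples}).
However, the fibres which survive are strongly restricted.

\begin{thm}\label{types}
Let $f$ be as in Theorem \ref{main} and $S$ a singular fibre. Let $c:=\lct(Z,S)$, and let $T$ be the monodromy around $S$ on the second cohomology of a smooth fibre.
Then one of the following holds.
\begin{enumerate}
\item[(i)] $S$ has one node and no other singularity.
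\item[(ii)] $c=1$, and $T$ is unipotent and non-trivial.
\item[(iii)] $c=2/3$, $T$ has order $3$, and $T-1$ has rank $2$.
\item[(iv)] $c=1/m$ for an integer $m\ge2$, and every eigenvalue of $T$ has order at most $m$.
\end{enumerate}
In cases (ii) and (iii), the fibre $S$ is reducible.
\end{thm}

\begin{cor}\label{lefschetz}
Let $f$ be an anticanonical K3 fibration. Assume that each fibre is normal or has log canonical threshold greater than $1/2$.

Then $f$ can be deformed to a Lefschetz fibration if and only if all its fibres are irreducible.
\end{cor}

The bound $1/2$ is sharp because of double fibres (Example \ref{enriques}).
We do not know whether every fibration with integral fibres deforms to a Lefschetz fibration.

\subsection{Strategy of the proof}
Let $S=(t=0)$ be a singular fibre and $\omega$ a relative holomorphic volume form near $S$.
We compare two facts about the derivatives of the periods of $\omega$ along the Kuranishi space.

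At a general point of the Kuranishi space, $S$ varies equisingularly. Hence these derivatives are no more singular at $t=0$ than the periods themselves (Lemma \ref{equising}).

On the other hand, $S$ is anticanonical, so the coboundary of a first order deformation of a neighbourhood of $S$ lies in $H^2(Z,\Omega^2_Z)$. It can therefore be detected by divisor classes (Lemma \ref{coboundary}).
From this we deduce that the derivatives generate all sections of $F^1$ of order greater than $-1$, up to a few explicit ones (Proposition \ref{generation}).
The two facts together force a gap in the exponents of the monodromy, and the theorems follow from this gap.

Lifting local deformations through a coboundary map controlled by Hodge theory, and then comparing with equisingular deformations, is the method of Namikawa--Steenbrink \cite{NS}.
Its version for a $3$-fold with a singular anticanonical divisor is due to Sano \cite{Sano}.
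At a smooth fibre, Lemma \ref{coboundary} is essentially Beauville's computation for Fano--K3 pairs (\cite{Beauville}; see \cite{DHKOP} for Landau--Ginzburg models).
The use of small exponents to detect non-equisingular directions goes back to Varchenko \cite{Var3}.

\section{Preliminaries on deformations and periods}

\subsection{Deformations of the fibration}
Let $f\colon Z\to\PP^1$ be an anticanonical K3 fibration and $F$ a smooth fibre.
By \cite{Kollar}, the sheaves $R^if_*\omega_Z$ are locally free and $R^2f_*\omega_Z\simeq\omega_{\PP^1}$. Thus
\begin{equation}\label{direct}
f_*\cO_Z=\cO,\qquad R^1f_*\cO_Z=0,\qquad R^2f_*\cO_Z\simeq\cO(-1).
\end{equation}
It follows that $H^i(Z,\cO_Z)=0$ for $i>0$, that $H^1(Z,\omega_Z^{-1})=0$, and that $H^1(S,\cO_S)=0$ for every fibre $S$.
In particular $\Pic Z=H^2(Z,\Z)$.

Let $N\subset H^2(F,\C)$ be the image of $H^2(Z,\C)=H^1(Z,\Omega^1_Z)$.
It is spanned by divisor classes and contains an ample class. By the Hodge index theorem, the cup product $\langle\ ,\ \rangle$ is nondegenerate on $N$.

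\begin{prop}\label{family}
There are a ball $B$, a smooth projective deformation $\cZ\to B$ of $Z$ and a $B$-morphism $\mathbf f\colon\cZ\to\PP^1\times B$ extending $f$ with the following properties.
We have $\omega_{\cZ/B}\simeq\mathbf f^*\cO(-1)$, each $f_b\colon Z_b\to\PP^1$ is an anticanonical K3 fibration, and the Kodaira--Spencer map $T_bB\to H^1(Z_b,\Theta_{Z_b})$ is surjective for all $b\in B$.
\end{prop}

\begin{proof}
Since $F$ is a smooth anticanonical divisor, the functor $\Def_{(Z,F)}$ is unobstructed (\cite{Iacono}, \cite{KKP}).
The morphism $\Def_{(Z,F)}\to\Def_Z$ is smooth because $H^1(F,\mathcal N_{F/Z})=H^1(F,\cO_F)=0$.
Hence the Kuranishi space $B$ of $Z$ is smooth.

An ample line bundle extends since $H^2(Z,\cO_Z)=0$. The two sections of $\omega_Z^{-1}$ extend since $H^1(Z,\omega_Z^{-1})=0$, and after shrinking $B$ they define $\mathbf f$.
The Kuranishi family is complete at nearby points, and each $Z_b$ is unobstructed by the above. This gives the last assertion.
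\end{proof}

Let $\Delta\subset\PP^1\times B$ be the set of critical values of $\mathbf f$, with its reduced structure. It is finite over $B$.

\begin{defn}\label{general}
We call $b\in B$, and the fibration $f_b$, {\it general} if the following hold.
\begin{enumerate}
\item[(G1)] $\Delta\to B$ is \'etale over a neighbourhood of $b$.
\item[(G2)] Over this neighbourhood, the log canonical threshold of the fibre is a locally constant function on $\Delta$.
\item[(G3)] Near each isolated critical point of $f_b$, the critical set of $\mathbf f$ is the image of a local section of $\cZ\to B$.
\end{enumerate}
\end{defn}

After shrinking $B$, these conditions hold outside a nowhere dense analytic subset.
Indeed, (G1) and (G3) follow from generic smoothness for the components of $\Delta$ and of the critical set.
For (G2), apply generic smoothness to the strata of a log resolution of $(\cZ,\mathbf f^{-1}(\Delta))$.

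\subsection{Periods near a singular fibre}\label{periods}
Fix $p\in\PP^1$ and a small disc $D$ around $p$ with coordinate $t$.
Set $S:=f^*(p)$, $U:=f^{-1}(D)$, $D^*:=D\setminus\{p\}$ and $\cO:=\C\{t\}$.
We regard $f$ as a function on $U$.
Choose a nowhere vanishing holomorphic $3$-form $\Omega$ on $U$, and set $\omega:=\Omega/df$.

Let $\cH$ be the flat bundle on $D^*$ with fibres $H^2(f^{-1}(t),\C)$, connection $\nabla$ and monodromy $T=T_sT_u$.
Set $R:=-(\log T_u)/2\pi i$.
For $\beta\in\Q$, let $\cH^{\ge\beta}$ be the $\cO$-module generated by the sections $t^{\alpha+R}e$, where $\alpha\ge\beta$ and $e$ is a multivalued flat section with $T_se=\exp(-2\pi i\alpha)e$.
We define $\cH^{>\beta}$ similarly and set
\[
H_\beta:=\cH^{\ge\beta}/\cH^{>\beta}.
\]
A section in $\cH^{\ge\beta}\setminus\cH^{>\beta}$ is said to have {\it order} $\beta$.
We write $F^q\cH^{\ge\beta}$ and $F^q\cH^{>\beta}$ for the submodules of sections with values in the Hodge subbundle $F^q$.

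Multiplication by $t$ identifies $H_\beta$ with $H_{\beta+1}$, compatibly with the induced filtrations.
The filtration on $\bigoplus_{0\le\beta<1}H_\beta$ is the Hodge filtration of the limit mixed Hodge structure (\cite{Schmid}, \cite{St77}).
Its graded pieces have dimensions $1,20,1$, and $\Gr_F^qH_\beta$ is dual to $\Gr_F^{2-q}H_{-\beta}$.

\begin{lem}\label{order}
Let $c:=\lct(Z,S)\in(0,1]$.
\begin{enumerate}
\item[(i)] The section $\omega$ has order $c-1$. Thus $\Gr_F^2H_\beta\ne0$ only if $\beta\equiv c$, and $\Gr_F^0H_\beta\neq0$ only if $\beta\equiv-c$ modulo $\Z$.
\item[(ii)] If $\nabla_t\omega\in\cH^{>-1}$, then $S$ has at worst Du Val singularities.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\beta$ be the order of $\omega$.
By Schmid's norm estimates, $\|\omega\|^2=\int_{f^{-1}(t)}\omega\wedge\bar\omega$ is comparable to $|t|^{2\beta}$ up to powers of $|\log|t||$.
By Fubini's theorem, $c$ is the supremum of the $\lambda$ for which $|t|^{-2\lambda}\|\omega\|^2$ is integrable near $p$.
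Hence $c=\beta+1$.

(ii) If $c<1$, then $\nabla_t\omega$ has order $c-2<-1$. So we have $c=1$.
The assumption then says that $\omega$ is the sum of a single-valued flat section and terms of positive order.
Hence $\|\omega\|^2=\langle\omega,\bar\omega\rangle$ is bounded.

Take a log resolution $\mu\colon\tilde U\to U$ of $(U,S)$ and write $K_{\tilde U}+\sum d_jE_j=\mu^*(K_U+S)$, so that $d_j\le1$.
Suppose that two divisors with $d_j=1$ meet.
Near a general point of their intersection we have $f=u^av^{a'}$, and $\Omega/f$ is a unit times $du\wedge dv\wedge dw/uv$.
Then $\|\omega\|^2$ grows at least like $|\log|t||$, a contradiction.

So these divisors are disjoint. They include the components of the strict transform of $S$, and by the connectedness theorem \cite[Theorem 5.48]{KM} none of them is exceptional.
Therefore $(U,S)$ is plt, and $S$ is normal and klt.
As $S$ is Gorenstein, it is Du Val.
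\end{proof}

\subsection{The spectrum of an isolated critical point}
Let $x\in S$ be an isolated critical point of $f$ with Milnor fibre $M_x$.
The groups $H^2(M_x,\C)$ form a flat bundle $\cH_x$ on $D^*$, and we define $\cH_x^{\ge\beta}$ and $H_{x,\beta}$ as above.
The spaces $H_{x,\beta}$ carry Steenbrink's Hodge filtration.
For $0<\alpha<3$, set
\[
n_\alpha:=\dim\Gr_F^{\lfloor3-\alpha\rfloor}H_{x,\alpha}.
\]
The $\alpha$ with $n_\alpha\neq0$ are the {\it spectral numbers} of $x$. Let $\alpha_x$ be the smallest one.
For a Du Val singularity, they all lie in $(1,2)$.
We use the following known results.

\begin{thm}\label{spectrum}
\begin{enumerate}
\item[(i)] {\rm(\cite{St77})} We have $n_\alpha=n_{3-\alpha}$.
\item[(ii)] {\rm(\cite{Var1}, \cite{Var2})} For every holomorphic $3$-form $\sigma$ near $x$, the section $\sigma/df$ lies in $\cH_x^{\ge\alpha_x-1}$. The number $\alpha_x$ is constant in families with constant Milnor number.
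\item[(iii)] {\rm(\cite{Budur})} For $0<\lambda<1$, the multiplier ideal $\mathcal J(f^\lambda)_x$ has colength $\sum_{\alpha\le\lambda}n_\alpha$.
\item[(iv)] {\rm(\cite{ACampo})} At every critical point, isolated or not, the local monodromy has Lefschetz number $0$. In particular, its trace on $H^2(M_x,\C)$ is $-1$.
\end{enumerate}
\end{thm}

Let $r_x\colon\cH\to\cH_x$ be the restriction to the Milnor fibre. It commutes with $\nabla$.

\begin{lem}\label{restriction}
For $\beta\notin\Z$ and every $q$, the map $r_x\colon F^qH_\beta\to F^qH_{x,\beta}$ is surjective.
The same holds for the direct sum of these maps over the isolated critical points $x\in S$.
\end{lem}

\begin{proof}
Let $\phi$ be the complex of vanishing cycles. We have an exact sequence
\[
H^2(F,\C)\to\mathbb H^2(S,\phi)\to H^3(S,\C),
\]
and the monodromy acts trivially on the last term.
Each $x$ is a connected component of the critical set, so $\bigoplus_xH^2(M_x,\C)$ is a direct summand of the middle term.
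This gives surjectivity on the eigenspaces of $T_s$ with eigenvalue different from $1$.
The restriction is a morphism of mixed Hodge structures commuting with $T_s$ (\cite{St77}, \cite{Saito}), so it is strict for $F$.
\end{proof}

\begin{lem}\label{relevant}
The point $x$ has a spectral number $\alpha$ with $1<\alpha<\min\{2,1+\alpha_x\}$.
\end{lem}

\begin{proof}
We first show that $\alpha_x\ge3/4$. We may assume that $\alpha_x<1$.
Since $F^2$ has rank one, Lemma \ref{restriction} gives $\sum_{\alpha<1}n_\alpha\le1$.
By Theorem \ref{spectrum} (iii), the threshold of $f$ at $x$ is $\alpha_x$, and $\mathcal J(f^\lambda)_x=\mathfrak m_x$ for $\alpha_x\le\lambda<1$.

Let $E$ be a divisor computing this threshold and $A$ its log discrepancy over $Z$. Its centre is $x$, and $\alpha_x=A/\ord_Ef$.
The inclusions $\mathfrak m_x\subset\mathcal J(f^\lambda)_x$ for $\lambda<1$ give $A+\ord_E\mathfrak m_x\ge\ord_Ef$.
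We also have $A\ge3\ord_E\mathfrak m_x$, because $\mathfrak m_x$ has threshold $3$.
Hence $\alpha_x\ge3/4$.

Suppose that the assertion fails.
Then there is no spectral number in $(1,3/2]$, and by symmetry there is none in $(1,2)$.
So all spectral numbers lie in $[3/4,1]\cup[2,9/4]$.
The trace of the monodromy is then $\sum n_\alpha\cos2\pi\alpha\ge0$. This contradicts Theorem \ref{spectrum} (iv).
\end{proof}

\section{Deformations of isolated critical points}

In this section we fix $b\in B$ and write $f\colon Z\to\PP^1$ for $f_b$. We use the notation of Section \ref{periods}.

\subsection{The coboundary map}
Set $\cT:=R^1f_*\Theta_Z$ and $\cR:=R^2f_*\cO_Z$.
Cup product with a class $\gamma\in H^1(Z,\Omega_Z^1)$ defines a homomorphism $\cT\to\cR$, which we write as $v\mapsto\gamma\cdot v$.

\begin{lem}\label{coboundary}
Let $v\in\cT_p$ be a germ such that $\gamma\cdot v\in t\cR_p$ for all $\gamma\in H^1(Z,\Omega^1_Z)$.

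Then there exists $\xi\in H^1(Z,\Theta_Z)$ whose germ at $p$ satisfies $v-\xi\in t\cT_p$.
\end{lem}

\begin{proof}
The kernel of $\cT(-p)\to\cT$ is supported at $p$. Hence we have an exact sequence
\[
H^0(\PP^1,\cT)\to\cT_p/t\cT_p\xrightarrow{\ \delta\ }H^1(\PP^1,\cT(-p)),
\]
and a similar one for $\cR$.
Since the base is a curve, the Leray spectral sequences degenerate.
Thus $H^1(Z,\Theta_Z)\to H^0(\PP^1,\cT)$ is surjective, and it is enough to show that $\delta v=0$.

For each $\gamma$ we have a commutative diagram with injective rows
\[
\xymatrix{
H^1(\PP^1,\cT(-p))\ar[r]\ar[d]^{\gamma}&H^2(Z,\Theta_Z(-S))\ar[d]^{\gamma}\\
H^1(\PP^1,\cR(-p))\ar[r]&H^3(Z,\cO_Z(-S)).
}
\]
By assumption, $\gamma\cdot\delta v=\delta(\gamma\cdot v)=0$.
Since $\cO_Z(-S)\simeq\omega_Z$, the right vertical arrow is the Serre duality pairing with $\gamma$.
Therefore $\delta v=0$.
\end{proof}

\subsection{Derivatives of the period}
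Let $b_1,\ldots,b_k$ be coordinates on $B$ at $b$.
Extend $t$ to a function on $\PP^1\times B$ near $(p,b)$, so that $(t,b_1,\ldots,b_k)$ are coordinates there.
Extend $\Omega$ to a generator of $\omega_{\cZ/B}$ near $S$.
Then $\omega$ is defined on all nearby smooth fibres of $\mathbf f$.
Let $\nabla_i\omega$ be its Gauss--Manin derivative with respect to $b_i$, restricted to $D^*\times\{b\}$.
We regard elements of $N$ as flat sections of $\cH$. They lie in $F^1\cH^{\ge0}$.

\begin{prop}\label{generation}
We have
\[
F^1\cH^{>-1}\subset\cO\,\omega+\cO\,\nabla_t\omega+\sum_{i=1}^k\cO\,\nabla_i\omega+\cO\otimes N.
\]
\end{prop}

\begin{proof}
Consider the complex on $U$, placed in degrees $0$ and $1$,
\[
\cK:=\bigl[\,\Omega^2_U\longrightarrow\Omega^3_U\oplus\Omega^3_U\,\partial\,\bigr],\qquad
\tau\longmapsto d\tau-(df\wedge\tau)\,\partial,
\]
where $\partial$ is a symbol. It is a step of the usual filtration on the complex defining the Gauss--Manin system.
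A function $h\in\cO_D$ acts on it by multiplication by $h(f)$, except that $h\cdot(\sigma\partial)=h(f)\sigma\partial-h'(f)\sigma$. The differential is linear for this action.

Set $\cG:=R^1f_*\cK$.
Contraction with $\Omega$ identifies $\Theta_U$ with $\Omega^2_U$, and $f_*\Omega^3_U=\cO_D\,\Omega$.
So we have an exact sequence of $\cO$-modules
\begin{equation}\label{Gseq}
\cO\,\Omega+\cO\,(\Omega\partial)\longrightarrow\cG_p\xrightarrow{\ \epsilon\ }\cT_p.
\end{equation}
Over $D^*$, the map
\[
[\,\Omega^1_{U/D}\to\Omega^2_{U/D}\,]\to\cK,\qquad(\tau_1,\tau_2)\mapsto(-df\wedge\tau_1,\ df\wedge\tau_2)
\]
is injective with acyclic cokernel. Hence $\cG|_{D^*}=F^1\cH$.
Let $\rho$ be the resulting $\cO$-linear map from $\cG_p$ to germs of sections of $F^1\cH$ on $D^*$.

\vspace{2mm}
\noindent{\bf(Step 1)} We show that $F^1\cH^{>-1}\subset\rho(\cG_p)$.

Let $\mu\colon\tilde U\to U$ be a projective log resolution of $(U,S)$ which is an isomorphism over $D^*$. Set $\tilde f:=f\circ\mu$ and $E:=(\mu^*S)_{\rm red}$.
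By \cite{St76} and \cite[\S2]{St77}, the sheaves $R^j\tilde f_*\Omega^q_{\tilde U/D}(\log E)$ are locally free, and the second direct image of $\Omega^\bullet_{\tilde U/D}(\log E)$ has stalk $\cH^{\ge0}$ with its Hodge filtration.

The lattice dual to $\cH^{\ge0}$ is $\cH^{>-1}$, and
$\omega_{\tilde U/D}=t^{-1}\Omega^2_{\tilde U/D}(\log E)(-E)$.
By relative duality, the Hodge sheaves of the twisted complex $\Omega^\bullet_{\tilde U/D}(\log E)(-E)$ are also locally free, and
\[
\bigl(R^2\tilde f_*\,\Omega^{\ge1}_{\tilde U/D}(\log E)(-E)\bigr)_p=t\cdot F^1\cH^{>-1}.
\]
Wedge product with $d\tilde f/\tilde f$ sends $\Omega^q_{\tilde U/D}(\log E)(-E)$ into
\[
\Omega^{q+1}_{\tilde U}(\log E)(-E)\subset\Omega^{q+1}_{\tilde U},
\]
and the image is killed by $d\tilde f\wedge$.
With the same signs as above, it gives a morphism to the complex $\tilde\cK$ on $\tilde U$ defined like $\cK$.

Push-forward of currents commutes with $\partial$, $\bar\partial$ and $df\wedge$. So it defines a morphism $R\mu_*\tilde\cK\to\cK$ which is the identity over $D^*$.
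We obtain a map $t\cdot F^1\cH^{>-1}\to\cG_p$ whose composition with $\rho$ is division by $t$. This proves Step 1.

\vspace{2mm}
\noindent{\bf(Step 2)} We find elements of $\cG_p$ representing the derivatives of $\omega$.

Choose an open cover of a neighbourhood of $S$ in $\cZ$, and vector fields $v_j$ on its members lifting $\partial/\partial b_i$ from $B$.
The Lie derivative $L_{v_j}$ acts on $\omega_{\cZ/B}$.
The \v{C}ech cochain
\[
\bigl(\iota_{v_l-v_j}\Omega,\ \ L_{v_j}\Omega-v_j(t)\,\Omega\partial\bigr)\big|_U
\]
is a cocycle for $\cK$, and its class $\kappa_i\in\cG_p$ does not depend on the lifts.
By construction, $\epsilon(\kappa_i)$ is the germ of the Kodaira--Spencer class of $\partial/\partial b_i$.

Over $D^*$ we can choose lifts with $v_j(t)=0$.
The cocycle then comes from $(\iota_{v_l-v_j}\omega,L_{v_j}\omega)$, which is the standard cocycle for the Gauss--Manin derivative.
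Hence $\rho(\kappa_i)=\nabla_i\omega$.

Similarly, let $w_j$ be local lifts of $d/dt$ over $D^*$.
Adding the coboundary of $(\iota_{w_j}\Omega)$ to $\Omega\partial$ gives $(\iota_{w_l-w_j}\Omega,L_{w_j}\Omega)$.
Hence $\rho(\Omega\partial)=\nabla_t\omega$. Clearly $\rho(\Omega)=\omega$.

\vspace{2mm}
\noindent{\bf(Step 3)} We find generators of $\cG_p$.

Let $\nu_1,\ldots,\nu_s$ be a basis of $N$. By Step 1, there are $g_j\in\cG_p$ with $\rho(g_j)=\nu_j$.
We trivialize $\cR$ on $D$ by pairing with $\omega$.

By (\ref{direct}), the map $R^1f_*\Theta_{U/D}\to\cT$ is surjective over $D^*$.
Since $\cR$ is torsion free, it follows that $\gamma\cdot v$ depends on $\gamma$ only through $\gamma|_F\in N$.
Computing on the smooth fibres, we also see that $\gamma\cdot\epsilon(g_j)$ is the constant function $\langle\gamma|_F,\nu_j\rangle$, up to a universal non-zero factor.

Now let $v\in\cT_p$.
As the cup product is nondegenerate on $N$, there are $a_j\in\C$ such that $v-\sum a_j\epsilon(g_j)$ satisfies the assumption of Lemma \ref{coboundary}.
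By that lemma and Proposition \ref{family}, the elements $\epsilon(\kappa_i)$ and $\epsilon(g_j)$ span $\cT_p/t\cT_p$.
They generate $\cT_p$ by Nakayama's lemma.

By (\ref{Gseq}), the module $\cG_p$ is generated by $\Omega$, $\Omega\partial$, the $\kappa_i$ and the $g_j$.
Applying $\rho$ and using Steps 1 and 2, we obtain the proposition.
\end{proof}

\subsection{Equisingular deformations}
From now on, assume that $b$ is general and $S$ is singular.
By (G1), we can choose the extension of $t$ so that $\Delta=(t=0)$ near $(p,b)$.
Set $c:=\lct(Z,S)$ and
\[
\cM:=\cO\,\omega+\cO\,t\nabla_t\omega+\sum_{i=1}^k\cO\,\nabla_i\omega+\cO\otimes N.
\]
Proposition \ref{generation} says that
\begin{equation}\label{key}
F^1\cH^{>-1}\subset\cM+\C\,\nabla_t\omega.
\end{equation}

\begin{lem}\label{equising}
\begin{enumerate}
\item[(i)] We have $\cM\subset\cH^{\ge c-1}$.
\item[(ii)] If $x\in S$ is an isolated critical point, then $r_x(\cM)\subset\cH_x^{\ge\alpha_x-1}$.
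\item[(iii)] If $S$ is not a surface with only Du Val singularities, then $F^1\cH^{>-1}\subset\cM$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $B'$ be a small ball around $b$. The flat bundle $\cH$ extends to $D^*\times B'$, and we can expand
\[
\omega=\sum_\alpha t^{\alpha+R}e_\alpha(b').
\]
Here $e_\alpha$ is a holomorphic function of $b'\in B'$ with values in a fixed space of multivalued flat sections.
By (G2) and Lemma \ref{order}, $e_\alpha$ vanishes identically for $\alpha<c-1$.
Hence $\omega$, $t\nabla_t\omega$ and $\nabla_i\omega$ lie in $\cH^{\ge c-1}$.
So does $N$, because $c\le1$.

(ii) Fix a Milnor ball for $f$ at $x$.
By (G3), for $b'\in B'$ the function $t\circ f_{b'}$ has exactly one critical point $x(b')$ in this ball, and its critical value is $0$.
Thus the Milnor number is constant, and $\alpha_{x(b')}=\alpha_x$.
Moreover $\cH_x$ and $r_x$ extend to $D^*\times B'$, and the extension restricts to $\cH_{x(b')}$ over $b'$.

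By Theorem \ref{spectrum} (ii), the argument of (i) applies to $r_x(\omega)$, with $\alpha_x$ in place of $c$.
Finally, $r_x(N)=0$ because the ball is contractible.

(iii) By (i) we have $\cM\subset\cH^{>-1}$, and by Lemma \ref{order} (ii) we have $\nabla_t\omega\notin\cH^{>-1}$.
So the claim follows from (\ref{key}).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be an isolated critical point and $S$ the fibre through $x$.

Suppose that $S$ is not a surface with only Du Val singularities.
Take a spectral number $\alpha$ as in Lemma \ref{relevant}.
Then $F^1H_{x,\alpha-2}\ne0$.
By Lemma \ref{restriction}, there exists $\eta\in F^1\cH^{\ge\alpha-2}$ such that $r_x(\eta)$ has order exactly $\alpha-2$.
Since $\alpha-2>-1$, Lemma \ref{equising} (iii) gives $\eta\in\cM$.
Then Lemma \ref{equising} (ii) gives $\alpha-2\ge\alpha_x-1$. This contradicts the choice of $\alpha$.

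Hence $S$ has only Du Val singularities, and $c=1$.
By (\ref{key}) and Lemma \ref{equising} (i),
\[
\sum_{-1<\beta<0}\dim F^1H_\beta=\dim F^1\cH^{>-1}/F^1\cH^{\ge0}\le1.
\]
All spectral numbers of the singular points of $S$ lie in $(1,2)$.
By Lemma \ref{restriction}, the left-hand side is at least the sum of their Milnor numbers.
Thus $x$ is the only singular point of $S$, and its Milnor number is $1$.
\end{proof}

\section{Examples}\label{examples}

Let $V$ be a smooth irreducible component of the support of a fibre, with $H^1(V,\cO_V)=0$.
Its normal bundle is $\omega_V$, and $H^1(V,\omega_V)=0$.
By Kodaira's stability theorem \cite{Kodaira}, $V$ deforms to a surface $V_b\subset Z_b$ for all small $b$.
This gives singular fibres which survive in every small deformation.

\begin{eg}\label{LG}
Suppose that the fibre at infinity is a reduced simple normal crossing divisor $\sum V_j$ with rational components. This is the usual situation for a Landau--Ginzburg model of a Fano $3$-fold.
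Since $\Pic Z_b=H^2(Z_b,\Z)$, the simple normal crossing divisor $\sum V_{j,b}$ is anticanonical, so it is a fibre of $f_b$.
For general $b$, it is of type (ii) in Theorem \ref{types}.

Thus all small deformations of $Z$ preserve the fibre at infinity, and Theorem \ref{main} Morsifies the isolated critical points of the potential within the class of such models.
\end{eg}

\begin{eg}\label{enriques}
Let $F$ be a K3 surface with a fixed point free involution $\iota$, and let $s$ be a coordinate on $\PP^1$.
Let $Z$ be the quotient of $F\times\PP^1$ by $(y,s)\mapsto(\iota y,-s)$, and let $f:=s^2$.
The form $\omega_F\wedge ds$ is invariant, and its divisor on $Z$ is $-f^*(\infty)$.
So $f$ is an anticanonical K3 fibration.

Its singular fibres are $2V_0$ and $2V_\infty$, where $V_0$ and $V_\infty$ are Enriques surfaces.
They persist under deformation and are of type (iv) with $m=2$.
The fibre class is divisible by $2$ and stays so in every deformation. A half of it restricts trivially to the smooth fibres, so it is represented by a vertical divisor, which is impossible if all fibres are integral.
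Hence $f$ has only irreducible fibres but does not deform to a Lefschetz fibration.
\end{eg}

\section{Non-isolated critical points}

We first show that an integral non-normal fibre imposes a condition on the monodromy. Here $f$ need not be general.

\begin{prop}\label{trace}
Let $S$ be an integral fibre such that $\Gamma:=\Sing S$ is non-empty and of pure dimension one. Then
\[
\dim\Ker(T-1)-\tr T\ge2.
\]
\end{prop}

\begin{proof}
Let $\nu\colon\bar S\to S$ be the normalization and $W\subset S$ the conductor subscheme. Its support is $\Gamma$.
Since $\omega_S\simeq\cO_S$, we have an exact sequence
\[
0\to\nu_*\omega_{\bar S}\to\cO_S\to\cO_W\to0.
\]
The map $H^2(\bar S,\omega_{\bar S})\to H^2(S,\cO_S)$ is a surjection of one-dimensional spaces, and $H^1(S,\cO_S)=0$.
Hence $H^1(W,\cO_W)=0$, and so $H^1(\Gamma,\cO_\Gamma)=0$.
The exponential sequence gives $b_1(\Gamma)=0$.
Thus the topological Euler number satisfies $\chi(\Gamma)\ge2$.

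The neighbourhood $U$ retracts onto $S$.
The kernel of $H^2(U,\Q)\to H^2(U\setminus S,\Q)$ is spanned by the class of $S$, which is zero.
The map $H^2(U\setminus S,\Q)\to H^2(F,\Q)$ is injective by the Wang sequence, since $H^1(F,\Q)=0$.
Therefore $b_2(S)\le\dim\Ker(T-1)$, and
\[
\chi(S)\le2+\dim\Ker(T-1).
\]

By Theorem \ref{spectrum} (iv), only the smooth points of $S$ contribute to the Lefschetz number of the monodromy on $H^*(F,\Q)$. So $2+\tr T=\chi(S)-\chi(\Gamma)$.
These three relations give the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
If $S$ contains an isolated critical point, we are in case (i) by Theorem \ref{main}.
Assume that it does not.
By Lemma \ref{equising} (i) and (iii), we have $F^1\cH^{>-1}\subset\cH^{\ge c-1}$. That is, $F^1H_\beta=0$ for $0<\beta<c$.
Together with Lemma \ref{order} (i), this gives the implication
\begin{equation}\label{gap}
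0<\beta<c,\ \ H_\beta\neq0\quad\Longrightarrow\quad\beta=1-c,\ \ \dim H_\beta=1.
\end{equation}
Since $T$ is defined over $\Z$, its set of eigenvalues is stable under Galois conjugation.

\vspace{2mm}
\noindent{\bf(Case 1)} $c=1$.

By (\ref{gap}), $T$ is unipotent.
It is non-trivial, since otherwise $\nabla_t\omega\in\cH^{\ge0}$, contrary to Lemma \ref{order} (ii).
This is case (ii).

\vspace{2mm}
\noindent{\bf(Case 2)} $c=1/m$ with $m\ge2$.

An eigenvalue of order $l>m$ would give $H_{1/l}\ne0$ with $1/l<c\le1-c$. This contradicts (\ref{gap}).
So we are in case (iv).

\vspace{2mm}
\noindent{\bf(Case 3)} $c=a/m$ in lowest terms with $2\le a<m$.

Since $H_c\neq0$, we have $H_{1/m}\ne0$. By (\ref{gap}), $c=1-1/m>1/2$ and $\dim H_{1/m}=1$.
Every eigenvalue other than $1$ corresponds, up to complex conjugation, to some $\beta\in(0,1/2]$.
So by (\ref{gap}) the only such eigenvalues are $\exp(\pm2\pi i/m)$, each with multiplicity one.
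Hence $m\in\{3,4,6\}$.

By Lemma \ref{order} (i), we have $H_0=\Gr^1_FH_0$.
Thus the limit mixed Hodge structure on $H_0$ is pure of type $(1,1)$, and $T_u=1$.
So $T$ has order $m$, and $T-1$ has rank $2$.

Let $\Lambda\subset H^2(F,\Z)$ be the orthogonal complement of the invariant lattice.
It is a nondegenerate even lattice of rank $2$ with an isometry of order $m\ge3$. Hence it is definite, and $|\Lambda^*/\Lambda|\ge3$.
Since $H^2(F,\Z)$ is unimodular, it projects onto $\Lambda^*$. Therefore
\[
(T-1)\Lambda^*=(T-1)H^2(F,\Z)\subset\Lambda.
\]
It follows that $|\Lambda^*/\Lambda|$ divides $\det(1-T|_\Lambda)$, which is $3,2,1$ for $m=3,4,6$ respectively.
Thus $m=3$, and we are in case (iii).

\vspace{2mm}
In cases (ii) and (iii) the fibre $S$ is reduced, since $c>1/2$, and $\Sing S$ has pure dimension one.
The number $\dim\Ker(T-1)-\tr T$ is negative in case (ii), and it is $20-19=1$ in case (iii).
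By Proposition \ref{trace}, $S$ is reducible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lefschetz}]
Assume that all fibres are irreducible. They are reduced by the hypothesis, hence integral.
Integrality and normality are open conditions in a flat projective family, and the log canonical threshold is lower semicontinuous.
So for small $b$, each fibre of $f_b$ is integral, and it is normal or has threshold greater than $1/2$.

Take $b$ general.
A normal singular fibre is of type (i) by Theorem \ref{main}.
An integral singular fibre with threshold greater than $1/2$ is of type (i) by Theorem \ref{types}.
Hence $f_b$ is a Lefschetz fibration.

Conversely, let $k_p$ be the number of irreducible components of the fibre over $p$.
We have $H^2(Z,\Z)=\Pic Z$, and a line bundle whose class vanishes on a smooth fibre is trivial on every smooth fibre.
So the kernel of $H^2(Z,\Q)\to H^2(F,\Q)$ is spanned by the components of fibres.
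The only linear equivalences among these come from $\PP^1$. Thus the kernel has dimension $1+\sum_p(k_p-1)$.
This dimension is invariant under deformations of $f$, and it equals $1$ for a Lefschetz fibration.
\end{proof}

\end{document}
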